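# Connected sums of constant scalar curvature metrics: nondegeneracy and the optimal gluing radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo, Pollack and Uhlenbeck showed that two complete nondegenerate manifolds of scalar curvature $n(n-1)$ can be joined by a small neck to give a third. We remove their hypothesis and determine how much of the summands must be altered. Any two complete manifolds of scalar curvature $n(n-1)$ can be joined at any points, and the resulting metric has no $L^2$ Jacobi fields. Each summand is changed only within distance less than $\pi/2$ of the gluing point, unless the ball of radius $\pi/2$ is a round hemisphere. In that case every larger radius suffices and no smaller one does.

## I. Introduction

Gluing theorems for nonlinear elliptic equations usually require the linearized operator on each piece to be surjective. This is seldom easy to check. On a noncompact manifold it cannot even be formulated without some knowledge of the ends.

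We consider this issue for connected sums of manifolds of dimension $n\ge3$ with constant positive scalar curvature (CPSC), always normalized to be $n(n-1)$. Call a complete CPSC metric *nondegenerate* if the Jacobi operator $L=\Delta+n$ has no nullspace in $L^2$, with Dirichlet conditions if there is a boundary. Given points $p_i$ in two such manifolds $(X_i,g_i)$, let $g_\epsilon$ be the metric on $X_1\#_\epsilon X_2$ obtained by splicing in a Schwarzschild neck of size $\epsilon$; it is written out in §III. We prove the following.

**Theorem.** *Let $(X_1,g_1)$ and $(X_2,g_2)$ be arbitrary complete CPSC manifolds, possibly with boundary, and let $p_i\in X_i$ be interior points. For all small $\epsilon$ there is a complete nondegenerate CPSC metric $\bar g_\epsilon$ on $X_1\#_\epsilon X_2$ such that:*

*(a) $\bar g_\epsilon-g_\epsilon\to0$ in each of the scale invariant $C^k$ norms (3.1). In particular $\bar g_\epsilon\to g_i$ smoothly away from $p_i$.*

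*(b) $\bar g_\epsilon=g_i$ on $X_i\setminus B_{r_i}(p_i)$, where $r_i$ is independent of $\epsilon$.*

*If $B_{\pi/2}(p_i)$ is not a round hemisphere, one can take $r_i<\pi/2$. If it is a round hemisphere, one can take any $r_i>\pi/2$, and no family of CPSC metrics satisfies (a) and (b) with $r_i<\pi/2$.*

The model for this result is the theorem of Mazzeo, Pollack and Uhlenbeck [MPU], which followed work of Joyce [J] on compact summands. There both summands are assumed nondegenerate, in a sense expressed by weighted estimates which also control the ends. For compact manifolds, and for the two types of ends treated there, this reduces to the $L^2$ condition above [MPU, §II]. Since we do not touch the ends, in those cases $\bar g_\epsilon$ is nondegenerate in their sense too. Conformal gluing was developed further by Byde [By] and Mazzieri [M], again under nondegeneracy assumptions.

A second line of work uses the compactly supported deformations of Corvino [C] and Chruściel and Delay [CD]. The results closest to ours are those of Chruściel, Pacard and Pollack [CPP], who assume that there are no static potentials near $p_i$, and of Corvino, Eichmair and Miao [CEM, Theorem 1.6], who assume that there are no $V$-static potentials on the gluing regions. These hypotheses exclude spheres, cylinders and Delaunay metrics. We show that only a *positive* static potential can obstruct the gluing (Theorem (3.3)), and that such a potential cannot exist on a ball of radius greater than $\pi/2$ (Proposition (2.5)). We also show that every complete CPSC metric, whatever its ends, becomes nondegenerate after an arbitrarily small compactly supported CPSC deformation (Corollary (3.7)).

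Several of the ideas have earlier sources. The second order obstruction attached to a static potential goes back to Fischer and Marsden [FM]. Czimek and Rodnianski [CR] and Mao, Oh and Tao [MOT] used quadratic terms to overcome a cokernel near flat initial data, and we use oscillating tensors for the same purpose. Our genericity argument is in the spirit of Uhlenbeck [U], although here the scalar curvature is constrained and $0$ may lie in the essential spectrum. The impossibility statement rests on the rigidity theorem for spherical caps in the preprint of Gong and Wei [GW], which extends that of Brendle and Marques [BM]. We reduce to it by Ricci flow smoothing, a device Bamler [Ba] used for uniform limits of scalar curvature bounds. The existence statements do not depend on [GW].

Unlike the construction in [MPU], ours is not conformal. This cannot be avoided: by Obata's theorem, every CPSC metric in the conformally flat class on $S^n\#S^n$ is round. If $B_{r_i}(p_i)$ meets $\partial X_i$, we impose no boundary condition on that part of the boundary. For the hemisphere we do not decide the single value $r_i=\pi/2$.

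In §II we discuss static potentials and collect the tools for local deformations. The gluing theorem is proved in §III. In §IV we treat the hemisphere and deduce the theorem above.

## II. Static potentials: examples and definitions

Manifolds are connected, and metrics are smooth unless stated otherwise. A *domain* is a connected, relatively compact open subset of the interior with smooth nonempty boundary.

The linearization of the scalar curvature $R$ at $g$ and its formal adjoint are
$$S_gh=-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle \operatorname{Ric},h\rangle,\qquad S_g^*f=-(\Delta f)g+\nabla^2f-f\operatorname{Ric}.\tag{2.1}$$
The equation $S_g^*f=T$ is equivalent to
$$\nabla^2f=f\Big(\operatorname{Ric}-\frac{R}{n-1}g\Big)+T-\frac{\operatorname{tr}T}{n-1}g.\tag{2.2}$$
For a CPSC metric its trace is $(n-1)Lf=-\operatorname{tr}T$.

Let $\Omega$ be a connected open set in the interior. A function $f\in C^2(\Omega)$ is a *potential* if $S_g^*f=\kappa g$ for a constant $\kappa$, and a *static potential* if $\kappa=0$. These form vector spaces $P(\Omega)\supset P_0(\Omega)$. We call $g$ *flexible* on $\Omega$ if $P(\Omega)=0$; in the language of [CEM], $g$ is not $V$-static. A metric with nonconstant scalar curvature is flexible [CEM, Proposition 2.1].

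Along any curve, (2.2) is a linear system of ordinary differential equations for $(f,df)$. This gives a compactness principle. Suppose that $g_j\to g$ in $C^3_{loc}$, that $S^*_{g_j}f_j$ is bounded in $C^1_{loc}$, and that the 1-jets of the $f_j$ at one point are bounded. Then a subsequence of the $f_j$ converges in $C^2_{loc}$.

**(2.3) Lemma.** *(a) A potential is determined by $\kappa$ and its 1-jet at a point. A nonzero nonnegative static potential is positive. Potentials on a domain are bounded, and potentials extend across isolated points.*

*(b) For all large members $D$ of an exhaustion of $\Omega$ by domains, $P(D)=P(\Omega)$. If $\Omega$ has no positive static potential, then neither do the large $D$.*

*(c) Flexibility on $\Omega$, and the absence of positive static potentials on $\Omega$, are open conditions on the metric in $C^3_{loc}$.*

*Proof.* The first assertion is uniqueness for the system above. The second follows because the 1-jet of a nonnegative function vanishes at a zero. In a domain or a small punctured ball, all points are joined to a base point by curves of bounded length, so $f$, $df$ and $\nabla^2f$ are bounded. Thus $f$ is a weak solution across a puncture, and it is smooth by the trace of (2.2).

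The dimensions of the $P(D)$ are nonincreasing along an exhaustion, hence eventually constant, which gives $P(D)=P(\Omega)$. For the remaining claims, normalize a sequence of potentials by $|f|+|df|+|\kappa|=1$ at a base point and pass to a limit. ∎

By (a) we may delete a point from $\Omega$ if it is a closed manifold, so we always assume that an exhaustion exists.

### Three examples

On the unit sphere the static potentials are the linear functions. Thus $\Omega\subset S^n$ has a positive static potential exactly when it lies in an open hemisphere.

On the cylinder $dt^2+\frac{n-2}{n}g_{S^{n-1}}$ the static equation is $\nabla^2f=-nf\,dt^2$. Its solutions are the multiples of $\cos\sqrt n(t-t_0)$, and none is positive on a ball of radius greater than $\pi/(2\sqrt n)$.

The Schwarzschild metric
$$\hat g_\epsilon=\big(1+\epsilon^{n-2}|x|^{2-n}\big)^{\frac4{n-2}}\delta\tag{2.4}$$
on $\mathbb R^n\setminus\{0\}$ is scalar flat, and inversion in $\Sigma=\{|x|=\epsilon\}$ is an isometry. So $\Sigma$ is totally geodesic, and a static potential satisfies $\Delta_\Sigma f=-f\operatorname{Ric}(\nu,\nu)=\frac12R_\Sigma f$. Integrating over $\Sigma$ shows that no neighbourhood of $\Sigma$ has a positive static potential.

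### The radius of a static region

**(2.5) Proposition.** *Let $(X,g)$ be complete and CPSC. Suppose that $B_r(p)$ does not meet $\partial X$ and has a positive static potential $f$. Then $r\le\pi/2$. If $r=\pi/2$, then $B_r(p)$ is isometric to the open unit hemisphere with pole $p$.*

*Proof.* We may assume $r<\pi$. By (2.2) and the warped product formulas, the metric $G=g+f^2d\theta^2$ on $B_r(p)\times\mathbb R$ has $\operatorname{Ric}_G=nG$. Let $d$ be the distance from $o=(p,0)$. The balls $\{d\le t\}$, $t<r$, are compact; let $V(t)$ be their volume.

For a unit vector $v$ at $o$, let $\gamma_v$ be the corresponding geodesic and $J(t,v)$ the polar volume density, set equal to zero from the cut time on. Before the cut time put $H=\partial_t\log J$ and $q=n\cot t-H$. The Riccati inequality $H'\le-H^2/n-n$ shows that $q\sin^2t$ is nondecreasing. Hence $q\ge0$, and $J/\sin^nt$ is nonincreasing and at most $1$.

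The vector field $Z=\theta\,\partial_\theta$ has divergence $1$. Put $z(t,v)=\langle Z,\dot\gamma_v\rangle=\theta f^2\dot\theta$. Since $f^2\dot\theta$ is constant along geodesics, $\partial_tz=f^2\dot\theta^2\in[0,1]$. Thus $0\le z\le t$, and $z>0$ for $t>0$ unless $v\perp\partial_\theta$. Integrating $\operatorname{div}(\psi(d)Z)$ for arbitrary test functions $\psi$ gives
$$V(t)=\int zJ\,dv\qquad\text{for almost every }t.$$

The function $zJ$ can only jump downward at the cut time. So for almost all $t_1<t_2$,
$$\int_{t_1}^{t_2}\!\!\int J\,dv\,dt=V(t_2)-V(t_1)\le\int_{t_1}^{t_2}\!\!\int(1+zH)J\,dv\,dt .$$
Therefore $\int zHJ\,dv\ge0$ for almost every $t$, which says that
$$0\le\int zqJ\,dv\le nV(t)\cot t.\tag{2.6}$$
This forces $r\le\pi/2$.

Suppose $r=\pi/2$ and let $J_*(v)=\lim_{t\to\pi/2}J(t,v)$. From $V(t)\le t\int J\,dv$ we see that $\{J_*>0\}$ has positive measure. Fix a small $t_0>0$. Since $zq\sin^2t$ is nondecreasing, letting $t\to\pi/2$ in (2.6) shows that $q(t_0,v)=0$ for almost every $v$ with $J_*(v)>0$. Einstein metrics are real analytic in normal coordinates [DK], so $q(t_0,\cdot)\equiv0$ for all small $t_0$. By the equality case of Bishop's comparison, $G$ has sectional curvature one near $o$, and by analyticity everywhere.

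The slice $\theta=0$ is totally geodesic, so $g$ has sectional curvature one on $B_{\pi/2}(p)$ and $\nabla^2f=-fg$. Hence $f(\exp_p tv)=f(p)\cos t+df(v)\sin t$, and positivity gives $df(p)=0$. Now $\exp_p$ is a local isometry from the open hemisphere onto the ball. It is injective, because the values of $f$ and $\nabla f$ at the endpoint of a radial geodesic determine its length and final velocity. ∎

### Local deformations

Given an integer $k\ge4$, fix an integer $s>k+3+n/2$ with $s\equiv2\pmod4$. Let $D$ be a domain and $\mathcal H(D)$ the space of symmetric 2-tensors of class $H_0^s(D)$. These extend by zero to $C^{k+3}$ tensors. The map
$$\Theta(h)=\big(R(g+h)-R(g),\ \operatorname{Vol}_{g+h}(D)\big)$$
is smooth from a neighbourhood of $0$ in $\mathcal H(D)$ to $H_0^{s-2}(D)\times\mathbb R$. Write $A=D\Theta(0)$. Its first component is $S=S_g$.

**(2.7) Lemma.** *The maps $S$ and $A$ have closed range, with cokernels dual to $P_0(D)$ and $P(D)$ respectively. Here a potential acts by $(\sigma,a)\mapsto\int f\sigma-2\kappa a$.*

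*Proof.* The adjoint of $S$ is $S^*:H^{2-s}(D)\to H^{-s}(D)$. Nečas' inequality states that on a bounded Lipschitz domain
$$\|u\|_{H^m}\le C\big(\|\nabla u\|_{H^{m-1}}+\|u\|_{H^{m-1}}\big)$$
for every integer $m$ [AG]. It carries over to $D$ by a partition of unity. Applying it twice and using (2.2) gives $\|f\|_{H^{2-s}}\le C(\|S^*f\|_{H^{-s}}+\|f\|_{H^{1-s}})$. So $S^*$, and hence $S$, has closed range. The nullspace of $S^*$ is $P_0(D)$, by elliptic regularity and Lemma (2.3a). Finally, $A$ is a finite rank perturbation of $(S,0)$, and $D\operatorname{Vol}(h)=\frac12\int\operatorname{tr}h$. ∎

If $g$ is flexible on $D$, the implicit function theorem now gives a smooth map $\Psi$ from a neighbourhood of $0$ in $\ker S$ to $\mathcal H(D)$, with
$$R(g+\Psi(h))=R(g),\qquad \Psi(h)=h+O(\|h\|^2).$$
To return from Sobolev metrics to smooth ones we use the following result.

**(2.8) Theorem** [CEM, Theorem 1.2]. *Let $g_*$ be a $C^{k+2,\alpha}$ metric on $\overline D$ which is flexible on $D$, and let $K\subset D$ be compact. There is a constant $C$ with the following property. Suppose $g$ is smooth and close enough to $g_*$ in $C^{k+2,\alpha}$, and $\sigma$ is smooth, supported in $K$ and small enough in $C^{k-2,\alpha}$. Then there is a smooth metric $\gamma$ with $R(\gamma)=R(g)+\sigma$, such that $\gamma-g$ has compact support in $D$ and $\|\gamma-g\|_{C^{k,\alpha}}\le C\|\sigma\|_{C^{k-2,\alpha}}$.*

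**(2.9) Corollary.** *Let $D\Subset D'$ be domains, $g$ a CPSC metric and $h\in\mathcal H(D)$. If $g+h$ is CPSC and flexible on $D'$, then it is a $C^k$ limit of smooth CPSC metrics which equal $g$ outside $D'$.*

*Proof.* Approximate $h$ by $h_j\in C_c^\infty(D)$, and apply Theorem (2.8) on $D'$ to $g+h_j$ with $\sigma=n(n-1)-R(g+h_j)$. ∎

For $h,h'\in\ker A$, let $Q(h,h')\in P(D)^*$ be the class of $D^2\Theta(0)(h,h')$ in the cokernel of $A$. We compute it on oscillating tensors.

Let $\chi$ be a smooth function supported in a coordinate ball in $D$, and let $\xi$ be the first coordinate. Since $n\ge3$, there is a smooth trace free symmetric tensor $\omega$ on this ball with $\omega(\nabla\xi,\cdot)=0$ and $|\omega||d\xi|=1$.

**(2.10) Lemma.** *For $\nu\to\infty$ there are tensors*
$$h_\nu=\nu^{-1}\chi\cos(\nu\xi)\,\omega+e_\nu+e_\nu'\in\ker A,$$
*where $e_\nu$ is supported in $\operatorname{supp}\chi$, $\|e_\nu\|_{C^j}=O(\nu^{j-2})$ for all $j$, and $\|e_\nu'\|_{H^s}=O(\nu^{-s})$. They satisfy*
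$$Q(h_\nu,h_\nu)(f)\longrightarrow-\frac14\int f\chi^2,\qquad f\in P(D).\tag{2.11}$$

*Proof.* The principal symbol of $S$ at $d\xi$ annihilates $\omega$, so $S(\nu^{-1}e^{i\nu\xi}\chi\omega)=e^{i\nu\xi}(b_0+\nu^{-1}b_1)$ for fixed functions $b_0,b_1$. For a function $w$,
$$S(e^{i\nu\xi}wg)=e^{i\nu\xi}\big((n-1)\nu^2|d\xi|^2w+O(\nu)\big).$$
Adding terms $\nu^{-j}e^{i\nu\xi}w_jg$, $j=2,3,\dots$, therefore removes the error one order at a time without enlarging the support. After finitely many steps it is $O(\nu^{-s})$ in $H^{s-2}$. Take real parts. The integral of the trace decays faster than any power of $\nu$. Since $A$ has closed range, a correction $e_\nu'$ of the stated size puts the tensor in $\ker A$.

As $\|h_\nu\|_{H^s}=O(\nu^{s-1})$, the term $e'_\nu$ does not affect the limit (2.11). Neither does the volume component of $\Theta$. The second variation of scalar curvature is (see [FM], [BM])
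$$D^2R(h,h)=-\tfrac12|\nabla h|^2+\nabla_ih_{jl}\nabla^jh^{il}-\tfrac12|d\operatorname{tr}h|^2+\operatorname{div}(h*\nabla h)+\operatorname{Rm}*h*h.$$
Here $h_\nu\to0$ uniformly and $\nabla h_\nu=-\chi\sin(\nu\xi)\,d\xi\otimes\omega+o(1)$. After integration against $f$ only the first term survives, and it gives (2.11). ∎

## III. The gluing construction

We first define the approximate solutions and state a local form of the gluing theorem. Its proof has three parts: we deform the summands to flexible ones, show that flexible metrics can be made nondegenerate, and solve the equation on the neck.

### Approximate solutions

Choose normal coordinates $x_i$ at $p_i$, so that $g_i=\delta+O(|x_i|^2)$. Form $M_\epsilon=X_1\#_\epsilon X_2$ by deleting the balls $|x_i|<\epsilon$ and identifying their boundaries, with transition map $x_2=\epsilon^2x_1/|x_1|^2$. Put $\rho=\epsilon^{(n-2)/n}$ and fix a cutoff function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the half of $M_\epsilon$ coming from $X_i$, set
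$$g_\epsilon=\eta(|x_i|/\rho)\,\hat g_\epsilon+\big(1-\eta(|x_i|/\rho)\big)g_i,\qquad \lambda=\min\{1,\operatorname{dist}_{g_i}(p_i,\cdot)\}.$$
We measure tensors, using $g_\epsilon$ and its connection, by
$$\|h\|_{k,\epsilon}=\sup_{M_\epsilon}\sum_{j\le k}\lambda^j|\nabla^jh|.\tag{3.1}$$

**(3.2) Definition.** Let $\Omega_i\subset X_i$ be connected open neighbourhoods of $p_i$. The gluing *can be confined to* $(\Omega_1,\Omega_2)$ if there are compact sets $K_i\subset\Omega_i$ and, for all small $\epsilon$, CPSC metrics $\bar g_\epsilon$ on $M_\epsilon$ such that $\bar g_\epsilon=g_i$ on $X_i\setminus K_i$ and $\|\bar g_\epsilon-g_\epsilon\|_{k,\epsilon}\to0$ for every $k$.

**(3.3) Theorem.** *Let $(X_i,g_i)$ be complete and CPSC. Suppose that each $\Omega_i$ either meets $\partial X_i$ or has no positive static potential. Then the gluing can be confined to $(\Omega_1,\Omega_2)$, with $\bar g_\epsilon$ complete and nondegenerate.*

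### Removing the potentials

**(3.4) Proposition.** *Let $g$ be CPSC, with no positive static potential on $\Omega$, and let $p\in\Omega$. There is a domain $D'\Subset\Omega$ containing $p$ such that, for every $k$, $g$ is a $C^k$ limit of smooth CPSC metrics which are flexible on $D'$ and equal $g$ outside $D'$.*

*Proof.* By Lemma (2.3), choose domains $p\in D\Subset D'\Subset\Omega$ such that every nonzero element of $P_0=P_0(D)$ changes sign. We may assume that $P=P(D)$ is nonzero.

The unit spheres of $P$ and $P_0$ are compact. So there are distinct points $y_1,\dots,y_N\in D$ such that each nonzero $f\in P$ is nonzero at one of them, and each nonzero $f\in P_0$ is negative at one of them. The same then holds for the functionals $\ell_a(f)=\int f\chi_a^2$, if the $\chi_a$ are bump functions at the $y_a$ with sufficiently small disjoint supports. Thus the $\ell_a$ span $P^*$, and the image of $P_0$ in $\mathbb R^N$ meets the closed positive orthant only at $0$. By separation, this image is orthogonal to a vector with strictly positive entries. After rescaling the $\chi_a$ we have $\sum\ell_a=0$ on $P_0$.

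Let $h_{a,\nu}$ be the tensors of Lemma (2.10) for $\chi_a$. Then $Q(h_{a,\nu},h_{b,\nu})\to-\frac14\delta_{ab}\ell_a$. The map $c\mapsto\sum c_a^2\ell_a|_{P_0}$ vanishes at $(1,\dots,1)$ and is a submersion there. Hence for one large $\nu$ and some $c$ near $(1,\dots,1)$, the tensor $h_0=\sum c_ah_{a,\nu}$ satisfies
$$Q(h_0,h_0)|_{P_0}=0,\qquad Q(h_0,\cdot):\ker A\to P^*\ \text{ is onto}.$$

For $u\in\ker A$ and $w\in\mathcal H(D)$ put
$$\Phi(t,u,w)=t^{-2}\big[R\big(g+t(h_0+u)+t^2w\big)-n(n-1)\big].$$
This extends smoothly to $t=0$, where it equals $Sw+\frac12D^2R(h_0+u,h_0+u)$. By the first property of $h_0$ and Lemma (2.7), $\Phi(0,0,w_0)=0$ for some $w_0$. By the second, the derivative in $(u,w)$ is onto at that point. We obtain a smooth curve $h(t)=th_0+O(t^2)$ in $\mathcal H(D)$ with $g+h(t)$ CPSC.

Let $A_t=D\Theta(h(t))$. As $t\to0$, the operators $(u,w)\mapsto A_t(t^{-1}u+w)$ on $\ker A\times\mathcal H(D)$ converge in norm to
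$$(u,w)\mapsto D^2\Theta(0)(h_0,u)+Aw,$$
which is onto. So $A_t$ is onto for small $t\ne0$. A potential of $g+h(t)$ on $D'$ annihilates the range of $A_t$. It therefore vanishes on $D$, and so on $D'$. Thus $g+h(t)$ is flexible on $D'$, and Corollary (2.9) and Lemma (2.3c) finish the proof. ∎

### Nondegeneracy

**(3.5) Proposition.** *Let $(M,g)$ be complete and CPSC, and flexible on a domain $D'$. Then $g$ is a $C^\infty$ limit of nondegenerate CPSC metrics which equal $g$ outside $D'$.*

*Proof.* All metrics in this proof are CPSC and equal $g$ outside $D'$. Let $\mathcal G$ be the set of smooth ones which are flexible on $D'$. It is locally closed in a Fréchet space, hence a Baire space. Put
$$\mathcal E_\gamma(\phi,\psi)=\int\big(\langle d\phi,d\psi\rangle_\gamma-n\phi\psi\big)\,dV_\gamma,$$
and, with norms taken with respect to $g$,
$$\mathcal J_m(\gamma)=\{\phi\in H_0^1(M):\ \mathcal E_\gamma(\phi,\cdot)=0,\ \|\phi\|_{L^2(D')}=1,\ \|\phi\|_{H^1(M)}\le m\}.$$
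By completeness and the usual cutoff argument, an $L^2$ Jacobi field lies in $H^1_0(M)$. If it is nonzero, then by unique continuation it does not vanish identically on $D'$. So $\gamma\in\mathcal G$ is nondegenerate if every $\mathcal J_m(\gamma)$ is empty.

Fix $m$ and $k\ge4$. If $\gamma_j\to\gamma$ in $C^k$ and $\phi_j\in\mathcal J_m(\gamma_j)$, then a subsequence converges, weakly in $H^1(M)$ and strongly in $C^2(\overline{D'})$, to an element of $\mathcal J_m(\gamma)$. Thus $\mathcal J_m=\emptyset$ is a $C^k$ open condition. By Baire's theorem it suffices to show that it holds at metrics of $\mathcal G$ arbitrarily $C^k$ close to any given $\gamma_0\in\mathcal G$.

Choose a domain $D\Subset D'$ on which $\gamma_0$, and hence every nearby metric, is flexible. The derivative of $\mathcal E_\gamma(\phi,\phi)$ in the direction $h$ is
$$\dot{\mathcal E}_h(\phi,\phi)=-\int\langle h,T(\phi)\rangle,\qquad T(\phi)=d\phi\otimes d\phi-\tfrac12\big(|d\phi|^2-n\phi^2\big)\gamma .$$
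Call $\phi$ *critical* if
$$S_\gamma^*f=T(\phi)\quad\text{for some }f\in C^2(D).\tag{3.6}$$
Suppose the $\phi_j$ above are critical and $\gamma$ is flexible on $D$. Then the corresponding $f_j$ have bounded 1-jets at a base point, since otherwise normalizing them would produce a static potential of $\gamma$. They therefore subconverge in $C^2_{loc}(D)$, and the limit of the $\phi_j$ is critical. In particular, the absence of critical elements in $\mathcal J_m$ is a $C^k$ open condition near $\gamma_0$.

*Step 1: removing the critical elements.* The idea is that (3.6) makes the Ricci tensor one derivative smoother than it should be. Take $h_\nu$ from Lemma (2.10) for $\gamma_0$ and some nonzero $\chi\ge0$, and put $\gamma_\nu=\gamma_0+\Psi(\nu^{1/2-s}h_\nu)$. The argument of $\Psi$ is $O(\nu^{-1/2})$ in $H^s$, so
$$\gamma_\nu=\gamma_0+\nu^{-1/2-s}\chi\cos(\nu\xi)\,\omega+O_{H^s}(\nu^{-1}).$$
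Since $\omega$ is trace free, $\omega(\nabla\xi,\cdot)=0$ and $s\equiv2\pmod 4$, it follows that in the coordinate ball
$$\partial_\xi^{s-2}\big(\operatorname{Ric}(\gamma_\nu)-\operatorname{Ric}(\gamma_0)\big)=\tfrac12\nu^{-1/2}|d\xi|^2\chi\cos(\nu\xi)\,\omega+O_{L^2}(\nu^{-1}).$$

Let $U\subset\{\chi>0\}$ be any ball. Pair this identity with $\beta\cos(\nu\xi)\omega$, where $\beta\ge0$ is a bump function in $U$. The right side gives at least $c\nu^{-1/2}$. If $\operatorname{Ric}(\gamma_\nu)$ were bounded in $H^{s-1}(U)$ along a subsequence, one integration by parts would bound the left side by $C\nu^{-1}$. Hence $\|\operatorname{Ric}(\gamma_\nu)\|_{H^{s-1}(U)}\to\infty$.

Suppose that infinitely many $\mathcal J_m(\gamma_\nu)$ contain critical elements $\phi_\nu$, and pass to limits $\phi_\nu\to\phi$ and $f_\nu\to f$. If $f$ vanished on an open set, then $T(\phi)=0$ there. This forces first $d\phi=0$ and then $\phi=0$ on that set, contrary to unique continuation. So $|f_\nu|\ge c>0$ on some ball $U\Subset\{\chi>0\}$ for large $\nu$.

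The $\gamma_\nu$ are bounded in $H^s$. Interior estimates for $L\phi_\nu=0$ and $(n-1)Lf_\nu=-\operatorname{tr}T(\phi_\nu)$ therefore bound $\phi_\nu$ and $f_\nu$ in $H^{s+1}_{loc}(D)$. Then
$$f_\nu\operatorname{Ric}(\gamma_\nu)=\nabla^2f_\nu-(\Delta f_\nu)\gamma_\nu-T(\phi_\nu)$$
is bounded in $H^{s-1}(U)$, a contradiction. By Corollary (2.9) and openness, there is $\gamma_1\in\mathcal G$ arbitrarily $C^k$ close to $\gamma_0$ such that $\mathcal J_m(\gamma_1)$ has no critical element.

*Step 2: removing the remaining elements.* Now let $S$ and $\Psi$ refer to $\gamma_1$. For each $\phi\in\mathcal J_m(\gamma_1)$ there is $h\in\ker S$ with $\dot{\mathcal E}_h(\phi,\phi)=2$. Otherwise $T(\phi)$ would lie in the range of $S^*$ by Lemma (2.7), and $\phi$ would be critical by elliptic regularity.

By compactness there are closed balls $U_1,\dots,U_N$ in $C^1(\overline D)$, whose interiors cover the restrictions of $\mathcal J_m(\gamma_1)$, and tensors $h_a\in\ker S$ with $\dot{\mathcal E}_{h_a}\ge1$ on $U_a\times U_a$. Put $\gamma(t)=\gamma_1+\Psi(\sum t_ah_a)$. For $t$ in a small cube about $0\in\mathbb R^N$, the $U_a$ still cover $\mathcal J_m(\gamma(t))$, and $\partial_{t_a}\mathcal E_{\gamma(t)}>0$ on $U_a\times U_a$.

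Let $Z_a$ be the closed set of those $t$ for which $\mathcal J_m(\gamma(t))$ meets $U_a$. If $t,t'\in Z_a$, with corresponding Jacobi fields $\phi,\psi$, then
$$\mathcal E_{\gamma(t)}(\phi,\psi)=0=\mathcal E_{\gamma(t')}(\phi,\psi).$$
So $Z_a$ meets each line parallel to the $t_a$ axis at most once, and is nowhere dense. Hence $\mathcal J_m(\gamma(t))$ is empty for some arbitrarily small $t$. A last application of Corollary (2.9) gives a smooth metric with the same property. ∎

Combining Propositions (2.5), (3.4) and (3.5) gives the following.

**(3.7) Corollary.** *Let $(M,g)$ be complete and CPSC, and suppose $\Omega$ has no positive static potential; for example, let $\Omega$ be any ball of radius greater than $\pi/2$ which misses $\partial M$. Then $g$ is a $C^\infty$ limit of nondegenerate CPSC metrics which equal $g$ outside a fixed compact subset of $\Omega$.*

### Solving on the neck

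As in [CPP] and [CEM], we make a conformal correction near the neck and then cut it off.

**(3.8) Proposition.** *Let $g_i$ be flexible on a domain $D_i'\ni p_i$. Suppose that near $p_i$ we have $R(g_i)=n(n-1)$ and $g_i=\delta+O(|x_i|^2)$. Given $k$, there are for small $\epsilon$ smooth metrics $\gamma_\epsilon$ on $M_\epsilon$ which have scalar curvature $R(g_i)$ on the $i$-th half, equal $g_i$ outside $D_i'$, and satisfy $\|\gamma_\epsilon-g_\epsilon\|_{k,\epsilon}\to0$.*

*Proof.* Fix a small $a>0$ and let $N\subset M_\epsilon$ be the union of the two regions $\epsilon\le|x_i|\le a$. On $N$ put $F=n(n-1)-R(g_\epsilon)$. This is constant for $|x_i|\le\rho$ and zero for $|x_i|\ge2\rho$. In between, $|\partial^j(g_\epsilon-\delta)|\le C_j\rho^{2-j}$, because $\epsilon^{n-2}=\rho^n$. Thus
$$\|F\|_{L^n(N)}\le C\rho,\qquad \lambda^{j+2}|\nabla^jF|\le C_j\rho^2.\tag{3.9}$$

The metric $\hat g_\epsilon$ is scalar flat and conformal to $\delta$, so it satisfies the Euclidean Sobolev inequality. On $N$ we have $\frac12\hat g_\epsilon\le g_\epsilon\le2\hat g_\epsilon$, and $\operatorname{Vol}(N)\le C_na^n$. Stampacchia's estimate therefore gives, for $v$ vanishing on $\partial N$,
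$$\|v\|_{L^\infty}\le C_n\operatorname{Vol}(N)^{1/n}\|\Delta v\|_{L^n}\le C_n'a\|\Delta v\|_{L^n}.\tag{3.10}$$

The metric $(1+v)^{4/(n-2)}g_\epsilon$ is CPSC when
$$-\frac{4(n-1)}{n-2}\Delta v=F(1+v)+n(n-1)\Big((1+v)^{\frac{n+2}{n-2}}-1-v\Big).$$
Invert the Dirichlet Laplacian. By (3.9) and (3.10), the resulting map on $\{\|v\|_{L^\infty}\le\frac12\}$ has Lipschitz constant at most $C\rho+C_na^2$, and it sends $0$ to a function of size $O(\rho)$. For $a$ and then $\epsilon$ small, it has a fixed point $v=O(\rho)$, which is smooth. The metrics $g_\epsilon$ have uniformly bounded geometry at scale $\lambda$. So rescaled interior estimates and (3.9) give $\lambda^j|\nabla^jv|\le C_j\rho$ for $|x_i|\le a/2$.

Now cut $v$ off in the annuli $a/4\le|x_i|\le a/2$. The resulting error in scalar curvature is supported in these fixed annuli and tends to zero smoothly. By Lemma (2.3), $g_i$ is flexible on a domain $D_i\Subset D_i'\setminus\{p_i\}$ containing the annulus, and our metrics converge smoothly to $g_i$ on $\overline{D_i}$. Theorem (2.8) removes the error. ∎

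### Proof of Theorem (3.3)

Fix $k\ge4$ and $\vartheta>0$. We first replace each $g_i$ by a metric $g_i'$ which is flexible on a domain $D_i'\ni p_i$, where $D_i'$ is independent of $k$ and $\vartheta$.

If $\Omega_i$ misses the boundary, Proposition (3.4) provides $g_i'$, as $C^k$ close to $g_i$ as we wish. Pulling back by a diffeomorphism close to the identity, obtained by cutting off a quadratic change of coordinates at $p_i$, we arrange that $g_i'=\delta+O(|x_i|^2)$.

If $\Omega_i$ meets the boundary, attach an exterior collar to $X_i$ and enlarge $\Omega_i$ to a connected open set $\Omega_i^+$ with $\Omega_i^+\cap X_i=\Omega_i$. Extend $g_i$ to a metric $g_i'$ whose scalar curvature is nonconstant on $\Omega_i^+$. It is flexible there, and hence on some domain $D_i'\Subset\Omega_i^+$ containing $p_i$.

The approximate solutions built from the $g'_i$ differ from $g_\epsilon$ in the norm (3.1) by at most $C\sum\|g_i'-g_i\|_{C^k(X_i)}$, uniformly in $\epsilon$. Apply Proposition (3.8) to the $g_i'$ and discard the collars. For all small $\epsilon$ this gives a CPSC metric $\gamma_\epsilon$ on $M_\epsilon$ with $\|\gamma_\epsilon-g_\epsilon\|_{k,\epsilon}<\vartheta$. It equals $g_i$ outside $K_i=\overline{D_i'}\cap X_i$, so it is complete.

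On the central part of the neck, where $|x_i|<2\epsilon$, the metrics $\epsilon^{-2}\gamma_\epsilon$ converge in $C^k$ to $\hat g_1$ in the coordinates $x_1/\epsilon$. By the Schwarzschild example and Lemma (2.3c), this region has no positive static potential when $\epsilon$ is small. By Corollary (3.7), an arbitrarily small CPSC deformation supported there makes $\gamma_\epsilon$ nondegenerate.

Finally, let $k\to\infty$ and $\vartheta\to0$ sufficiently slowly as $\epsilon\to0$. ∎

## IV. The hemisphere and the optimal radius

Let $g_0$ be the round metric on $S^n\subset\mathbb R^{n+1}$. Write $B_r$ for the cap of radius $r$ about the north pole and $x_0$ for the height function.

**(4.1) Theorem.** *If $\Omega_1$ is isometric to an open subset of $B_{\pi/2}$, then the gluing cannot be confined to $(\Omega_1,\Omega_2)$, for any $X_2$ and $\Omega_2$.*

Thus for subsets of the sphere the criterion of Theorem (3.3) is necessary as well as sufficient. We shall reach a contradiction with the following result.

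**(4.2) Theorem** [GW, Theorem 1.1]. *Let $r<\pi/2$, and let $g$ be a $C^{2,\alpha}$ metric on $\overline{B_r}$ sufficiently close to $g_0$ in $C^{2,\alpha}$. Suppose that $R(g)\ge n(n-1)$, that $g$ and $g_0$ induce the same metric on $\partial B_r$, and that the outward mean curvature of $\partial B_r$ is at least $(n-1)\cot r$. Then $g$ is isometric to $g_0$.*

### Closing the neck

**(4.3) Lemma.** *If Theorem (4.1) fails, then for some $r<\pi/2$ there are smooth metrics $\gamma_j$ on $S^n$ such that*
$$\gamma_j\to g_0\ \text{uniformly},\qquad\gamma_j=g_0\ \text{outside }B_r,\qquad R(\gamma_j)\ge n(n-1),\qquad R(\gamma_j)\not\equiv n(n-1).\tag{4.4}$$

*Proof.* The compact set $K_1$ lies in some $B_r$ with $r<\pi/2$. Extend $\bar g_\epsilon$ from $\Omega_1\setminus\{|x_1|<\epsilon\}$ by $g_0$ outside $\Omega_1$. In the coordinates $y=x_1/\epsilon$, the metrics $\epsilon^{-2}\bar g_\epsilon$ converge smoothly to $\hat g_1$ on compact subsets of $\{|y|>1\}$.

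For large $\Lambda$, choose a smooth superharmonic function $u$ on $\mathbb R^n$ with $u=1+|y|^{2-n}$ for $|y|\ge\Lambda$ and $1\le u\le1+C_n\Lambda^{2-n}$. The metric $g_*=u^{4/(n-2)}\delta$ has nonnegative, nonconstant scalar curvature, so it is flexible on $\{|y|<4\Lambda\}$.

Interpolate from $g_*$ to $\epsilon^{-2}\bar g_\epsilon$ across $2\Lambda\le|y|\le3\Lambda$. By Theorem (2.8), a correction supported in $\{|y|<4\Lambda\}$ and tending to zero with $\epsilon$ makes the scalar curvature equal to $R(g_*)+\epsilon^2n(n-1)$. Scaling back gives a metric on $S^n$ with the last three properties in (4.4). Its uniform distance from $g_0$ is at most $C\Lambda^{2-n}+o(1)$ as $\epsilon\to0$. Take a diagonal sequence. ∎

### Proof of Theorem (4.1)

We show that (4.4) is impossible. Fix $r<r_1<r_2<r_3<\pi/2$ and a small time $\tau\in(0,1)$. Constants $C$ are independent of $j$ and $\tau$, constants $C_\tau$ are independent of $j$, and $j$ is large depending on $\tau$.

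*Smoothing.* Put $E=\operatorname{Ric}-(n-1)g$ and $\sigma=\operatorname{tr}E=R-n(n-1)$. Starting from $\gamma_j$, run the normalized Ricci–DeTurck flow $\partial_tg=-2E+\mathcal L_Wg$ with background $g_0$. For $h=g-g_0$ it has the form
$$\partial_th=g^{ab}\nabla_a\nabla_bh+O(|h|)+O(|\nabla h|^2),$$
where $\nabla$ is the connection of $g_0$. The maximum principle for $|h|^2$ gives $|h|\le e^{Ct}\sup|h(0)|$ while $|h|$ is small. By Simon's estimates [S, §4], a solution with $|h|$ below a dimensional constant continues to exist and has interior bounds on all derivatives.

Outside $\overline{B_r}$, all time derivatives of $h$ vanish at $t=0$. So extending $h$ by zero to negative times gives a smooth solution there. It follows that as $j\to\infty$, $h\to0$ smoothly on compact subsets of
$$\big(S^n\times(0,1]\big)\cup\big((S^n\setminus\overline{B_r})\times(-1,1]\big).$$

Pull back by the flow of $-\beta W$, where $\beta=0$ near $\overline{B_r}$ and $\beta=1$ near $S^n\setminus B_{r_1}$. This preserves the convergence. The equation becomes $\partial_tg=-2E+\mathcal L_Yg$, where $Y=0$ outside $B_{r_1}$ and $Y\to0$ smoothly on the same compact sets. With $\Delta_L$ the Lichnerowicz Laplacian,
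$$\partial_tE=\Delta_LE+\mathcal L_YE+2(n-1)E,\qquad \partial_t\sigma=\Delta\sigma+Y\sigma+2(n-1)\sigma+2|E|^2.\tag{4.5}$$
In particular $\sigma>0$ for $t>0$. Let $\mu=\mu_j$ be the value of $\int\sigma\,dV$ at time $\tau$. Then $\mu>0$ and $\mu\to0$.

*Estimates in terms of $\mu$.* On $[\tau/2,\tau]$ the function $\sigma$ is small, so
$$\frac d{dt}\int\sigma\,dV=\int\big(2|E|^2+(2n-2-\sigma)\sigma\big)dV\ge2\int|E|^2dV.$$
On this interval, therefore, $\int\sigma\le\mu$ and $\iint|E|^2\le\mu$. Interior estimates for (4.5), first for $E$ and then for $\sigma$, give
$$\|\sigma(\tau)\|_{C^s(S^n)}\le C_\tau\mu.\tag{4.6}$$

Next let $w=(\cos r_1-x_0)_+^3$. On its support $Y=0$, and $g$ is smoothly close to $g_0$ for all times. Hence $\Delta_gw\ge-Cw$, and
$$\frac d{dt}\int\sigma w\,dV\ge2\int|E|^2w\,dV-C\int\sigma w\,dV .$$
So $\int\sigma w\le C\mu$ for $t\le\tau$, and $\int_0^\tau\!\int|E|^2w\le C\mu$.

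Apply the interior estimates for (4.5) on $(S^n\setminus\overline{B_{r_1}})\times(-1,\tau]$, where they are uniform in $\tau$. Outside $B_{r_2}$ they bound $E$ by $C\sqrt\mu$ and $\sigma$ by $C\mu$, together with any fixed number of space and time derivatives. Since $h$ and $\sigma$ vanish there at $t=0$, integration in time gives
$$\|h(\tau)\|_{C^s(S^n\setminus B_{r_2})}\le C\tau\sqrt\mu,\qquad\|\sigma(\tau)\|_{C^s(S^n\setminus B_{r_2})}\le C\tau\mu.\tag{4.7}$$

*Restoring the exterior.* From now on $h$ and $\sigma$ are taken at time $\tau$, while $S$ and all integrals refer to $g_0$. Let $\chi\in C_c^\infty(B_{r_3})$ equal $1$ near $\overline{B_{r_2}}$. The function
$$e=R(g_0+\chi h)-n(n-1)-\chi\sigma=R(g_0+\chi h)-R(g_0+h)+(1-\chi)\sigma$$
is supported in the shell $D=B_{r_3}\setminus\overline{B_{r_2}}$, and $\|e\|_{H^{s-2}}\le C\tau\sqrt\mu$. By (4.7), $e=S((\chi-1)h)+O(\tau\mu)$. The components of the position vector $x$ are static potentials on all of $S^n$, so $|\int ex|\le C\tau\mu$.

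By Lemma (2.7) there is therefore $h'\in\mathcal H(D)$ with $\|h'\|_{H^s}\le C\tau\sqrt\mu$ and $\|Sh'+e\|_{H^{s-2}}\le C\tau\mu$. Put $h_1=\chi h+h'$ and $\sigma_1=R(g_0+h_1)-n(n-1)$. Then $h_1\to0$ in $\mathcal H(B_{r_3})$. The quadratic terms on $D$ are $O(\tau^2\mu)$, so with (4.6),
$$\|\sigma_1-\chi\sigma\|_{H^{s-2}}\le C\tau\mu,\qquad\|\sigma_1\|_{H^{s-2}}\le C_\tau\mu.\tag{4.8}$$

*Restoring the sign.* The positive measure $\mu^{-1}\sigma\,dV_{g_0}$ has total mass tending to $1$, of which at most $C\tau$ lies outside $B_{r_2}$. By (4.8), a subsequence of $\mu^{-1}\int\sigma_1x$ therefore converges to a vector $b$ within $C\tau$ of the convex hull of $\overline{B_{r_2}}$. This hull is a compact subset of the open convex cone over $B_{r_3}$. Fix $\tau$ so small that $b$ must lie in the cone. Choose $0\le\zeta\in C_c^\infty(B_{r_3})$, rotationally symmetric about $b/|b|$, with $\int\zeta x=b$.

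For $u\in\mathcal H(B_{r_3})$ and linear functions $\ell$, consider the map
$$(u,\ell)\longmapsto R(g_0+u)-n(n-1)-\zeta\ell .$$
By Lemma (2.7) it is a submersion at the origin, and it takes the value $\sigma_1$ at $(h_1,0)$. By (4.8) it takes the value $\mu\zeta$ at some $(h_2,\ell)$ with $\|h_2-h_1\|_{H^s}+|\ell|\le C_\tau\mu$. Since $h_1\to0$,
$$\mu\zeta-\sigma_1=S(h_2-h_1)-\zeta\ell+o(\mu).$$
Integrating against $x$ gives $\int\zeta\ell x=o(\mu)$, and hence $\ell=o(\mu)$. So for large $j$ the function
$$R(g_0+h_2)-n(n-1)=\zeta(\mu+\ell)$$
is nonnegative and not identically zero. But $h_2\to0$ in $C^3$, and $h_2$ vanishes with its first derivatives on $\partial B_{r_3}$. This contradicts Theorem (4.2). ∎

### Proof of the main theorem

If $B_{\pi/2}(p_i)$ is not a round hemisphere, take $\Omega_i=B_{\pi/2}(p_i)$. Otherwise take $\Omega_i=B_{r_i}(p_i)$ for any $r_i>\pi/2$. By Proposition (2.5), each $\Omega_i$ either meets the boundary or has no positive static potential, so Theorem (3.3) applies. In the first case the compact set $K_i$ lies in a ball of radius less than $\pi/2$. The final assertion is Theorem (4.1). ∎
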